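\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Per}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}

\title{Local and global minimality of monolayers and bilayers\\ in a copolymer-homopolymer blend model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Gennip and Peletier determined when flat monolayers and bilayers in a sharp-interface model for copolymer-homopolymer blends are linearly stable on a two-dimensional periodic strip. We pass from linear stability to minimality, in every dimension $N\geq2$. The energy per unit mass is shown to be at least $(9/2)^{1/3}d_{uv}^{2/3}$, where $d_{uv}$ is the surface tension between the two blocks, and this constant is optimal for all values of the other tensions. If its outer interfaces carry no tension, the bilayer is the unique global minimiser on every strip. On a given strip it remains so when that tension is small. Above the linear stability threshold both structures are strict local minimisers in $L^1$, except in one degenerate case, where the inner block wets the bilayer.

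The lower bound rests on a sharp estimate for the approximation of sets of finite perimeter by Lipschitz functions. It also shows that lamellae have the optimal Ohta--Kawasaki energy density for symmetric melts in all dimensions, which was known for $N\leq7$.
\\[2\jot]
\textbf{Keywords:} block copolymers, bilayers, Ohta--Kawasaki energy, global minimisers, nonlinear stability, needle decomposition\\[2\jot]
\textit{Mathematics Subject Classification (2020):} 49Q20, 49Q22, 82D60
\end{abstract}

\section{Introduction}

\subsection{Layered patterns}

Systems in which a short-range attraction competes with a long-range repulsion often settle into flat layers, although neither force singles out a direction. Lamellae in block copolymers~\cite{OK} and lipid bilayers in water~\cite{PR,DSX} are familiar examples. The best thickness of a layer follows from an elementary calculation, and its response to small undulations from Fourier analysis. It is harder to rule out competitors that contain droplets, holes or thin films, or that are not layered at all. In this paper we do so for a model of diblock copolymers blended with a homopolymer.

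\subsection{The blend model}

Let $u$ and $v$ be the characteristic functions of the regions occupied by the two blocks, U and V, of the copolymer. The homopolymer, or 0-phase, fills the rest of a domain $\Omega$. The energy, which goes back to Choksi and Ren~\cite{CR}, is
\[
\F(u,v)=c_0\int_\Omega|\nabla(u+v)|+c_u\int_\Omega|\nabla u|+c_v\int_\Omega|\nabla v|+\|u-v\|_{H^{-1}}^2 ,
\]
and it is defined on
\[
\K=\Bigl\{(u,v)\in BV(\Omega;\{0,1\})^2:\ uv=0,\ \int_\Omega u=\int_\Omega v\Bigr\}.
\]
We call $M=\int u$ the \emph{mass}. The coefficients $c_0,c_u,c_v$ are nonnegative and not all zero. The three kinds of interface have surface tensions $d_{uv}=c_u+c_v$, $d_{u0}=c_u+c_0$ and $d_{v0}=c_v+c_0$.

Our main domain is the $N$-dimensional strip $S_L=\T_L^{N-1}\times\R$, whose cross-section is a torus of side $L$ and area $A=L^{N-1}$. A \emph{monolayer} of width $\delta$ consists of adjacent horizontal U- and V-layers, each of thickness $\delta$. A \emph{VUV bilayer} consists of two monolayers joined along their U-faces. The \emph{optimal widths}, which minimise $\F/M$ within these two families, are~\cite{vGP08}
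\[
\delta_m=\bigl(\tfrac34(d_{u0}+d_{uv}+d_{v0})\bigr)^{1/3},\qquad
\delta_b=\bigl(\tfrac34(d_{uv}+d_{v0})\bigr)^{1/3}.
\]
The corresponding relative tensions of the U-V interface are
\[
\mu=\frac{d_{uv}}{d_{u0}+d_{uv}+d_{v0}},\qquad \zeta=\frac{d_{uv}}{d_{uv}+d_{v0}} .
\]

\subsection{From linear stability to minimality}

Van Gennip and Peletier~\cite{vGP09} considered small displacements of the interfaces for $N=2$. They found explicit functions $f_1$ and $g_1$, recalled in Section~\ref{sec:second}, that decide the sign of the second variation on each Fourier mode. Put
\[
f^{(N)}(\ell)=\sup_{k\in\Z^{N-1}\setminus\{0\}}f_1(\ell/|k|),\qquad
g^{(N)}(\ell)=\sup_{k\in\Z^{N-1}\setminus\{0\}}g_1(\ell/|k|).
\]
Their main theorems say that the monolayer of optimal width, with $c_u=c_v$, is linearly stable iff $\mu\geq f^{(2)}(L/\delta_m)$, and that the bilayer of optimal width is linearly stable iff $\zeta\geq g^{(2)}(L/\delta_b)$. They left open nonlinear stability, and in particular the effect of perturbations that change the topology~\cite[Section~6.4]{vGP09}. For two phases, Acerbi, Fusco and Morini~\cite{AFM} later proved that a positive second variation implies local minimality in $L^1$.

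Less is known about global minimisers of the blend energy. The minimal energy grows linearly with the mass~\cite{vGP08}, but the constant has not been identified. For $c_0=c_v=0$ in $\R^3$, Bonacini and Kn\"upfer~\cite{BK} proved that minimisers exist, and expected large ones to look locally like a bilayer. Du, Scott and Xu~\cite[Section~2.3]{DSX} conjectured that the energy per unit mass tends to that of the flat bilayer.

In a \emph{melt}, where $u+v\equiv1$, minimisers are expected to be periodic in all dimensions~\cite{ACO}. Lamellae are known to be optimal for weak interaction and in thin domains~\cite{ST,AFM,MS}. Recently Reggiani~\cite{Reg} proved the sharp lamellar lower bound for symmetric melts on tori and cubes in dimensions $2\leq N\leq7$, and explained why his argument does not extend directly to $N\geq8$.

\subsection{Minimality of mono- and bilayers in $N$ dimensions}

Our first result determines the optimal energy per unit mass.

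\begin{theorem}\label{th:bound}
Let $N\geq2$, and let $\Omega$ be $S_L$, $\R^N$, a flat torus, or a bounded open convex set. Every $(u,v)\in\K$ of mass $M$ satisfies
\begin{equation}\label{eq:product}
\Bigl(\int_\Omega|\nabla u|\Bigr)^2\,\|u-v\|_{H^{-1}}^2\ \geq\ \frac23M^3
\end{equation}
and
\begin{equation}\label{eq:bound}
\F(u,v)\ \geq\ \Bigl(\frac92\Bigr)^{1/3}d_{uv}^{2/3}\,M .
\end{equation}
On $S_L$ and on $\R^N$, the infimum of $\F/M$ at mass $M$ tends to $(9/2)^{1/3}d_{uv}^{2/3}$ as $M\to\infty$. On $S_L$, equality holds in~\eqref{eq:product} iff $(u,v)$ is a finite union of non-overlapping VUV bilayers of one common width.
\end{theorem}

The case $\Omega=\R^3$, $c_0=c_v=0$ is the conjecture of Du, Scott and Xu for blocks of equal volume. For melts the theorem removes the restriction on the dimension from the Coulomb case of~\cite{Reg}.

\begin{corol}\label{cor:melt}
Let $N\geq2$, let $\Omega$ be a flat torus or a bounded open convex set, and let $d>0$. If $u\in BV(\Omega;\{0,1\})$ has mean $\frac12$, then
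\[
d\int_\Omega|\nabla u|+\|2u-1\|_{H^{-1}}^2\ \geq\ (3d/4)^{2/3}\,|\Omega| .
\]
On a torus, equality holds iff $u$ is lamellar with all layers of thickness $(6d)^{1/3}$.
\end{corol}

Next we turn to stability on $S_L$. Let $\dist(u,v)$ be the $L^1\times L^1$ distance from $(u,v)$ to the set of vertical translates of a given layered structure $(\bar u,\bar v)$. We call the structure a \emph{local minimiser} if $\F(u,v)\geq\F(\bar u,\bar v)$ for all $(u,v)\in\K$ that have the same mass and sufficiently small $\dist(u,v)$. It is \emph{strict} if equality occurs only for translates. Competitors may have any topology.

\begin{theorem}\label{th:local}
Let $N\geq2$.
\begin{enumerate}
\item The VUV bilayer of optimal width is a strict local minimiser if $\zeta>g^{(N)}(L/\delta_b)$ and $c_u>0$. It is not a local minimiser if $\zeta<g^{(N)}(L/\delta_b)$ or $c_u=0$.
\item Let $c_u=c_v$. The monolayer of optimal width is a strict local minimiser if $\mu>f^{(N)}(L/\delta_m)$. It is not a local minimiser if $\mu<f^{(N)}(L/\delta_m)$.
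\end{enumerate}
In the stable cases, other than the bilayer with $\zeta=1$, the excess energy near the structure is at least a positive multiple of $\dist(u,v)^2$.
\end{theorem}

The condition $c_u>0$ is invisible to the linear theory. If $c_u=0<c_v$ and $L$ is small, the bilayer is linearly stable, but a thin film of U on its outer faces lowers the energy. The stability statements are special cases of Theorem~\ref{th:stack}, which allows any number of layers, any width, and $c_u\neq c_v$.

Together the two theorems give global minimality on a relatively open set of parameters.

\begin{theorem}\label{th:global}
For all $N\geq2$ and $\ell>0$ there is a $\zeta_*(\ell)<1$ with the following property. If $\zeta\geq\zeta_*(L/\delta_b)$, then the VUV bilayer of optimal width and its translates are the only minimisers of $\F$ on $S_L$ with mass $2\delta_bA$. In particular, for $\zeta=1$ this holds for every $L$.

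If $\zeta<1$, this bilayer is not a global minimiser for large $L$. For every choice of coefficients, the monolayer of optimal width is not a global minimiser for large $L$.
\end{theorem}

\subsection{Structure of this paper}

Section~\ref{sec:def} fixes notation and recalls the second variation. Section~\ref{sec:lip} contains the approximation estimate on which the global results depend. In Section~\ref{sec:mass} we deduce Theorem~\ref{th:bound} and Corollary~\ref{cor:melt}. Theorems~\ref{th:local} and~\ref{th:global} are proved in Section~\ref{sec:stab}. Section~\ref{sec:disc} compares our methods with earlier ones and lists what remains open. One computation is deferred to Appendix~\ref{app:threshold}.

\section{Definitions and conventions}\label{sec:def}

\subsection{Problem setting}

Throughout, $\Omega$ is one of the domains of Theorem~\ref{th:bound}. We write $P(u)=\int_\Omega|\nabla u|$ for the perimeter relative to $\Omega$, and $w=u-v$. Points of $S_L$ are $x=(x',z)$ with $x'\in T:=\T_L^{N-1}$. For standard facts on $BV$ functions see~\cite{AFP,Maggi}.

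We use the dual form of the nonlocal term,
\begin{equation}\label{eq:dual}
\|w\|_{H^{-1}}^2=\sup\Bigl\{\int_\Omega\bigl(2w\psi-|\nabla\psi|^2\bigr):\ \psi\text{ bounded and Lipschitz},\ \nabla\psi\in L^2\Bigr\}.
\end{equation}
This is the Dirichlet energy of the solution of $-\Delta\phi=w$, with Neumann conditions if $\Omega$ has a boundary. It agrees with the Green's function definition in~\cite{vGP09}. If $Y\in L^2$ is a compactly supported field with $-\Div Y=w$, then~\eqref{eq:dual} gives
\begin{equation}\label{eq:flux}
\|w\|_{H^{-1}}^2\leq\int|Y|^2 .
\end{equation}
A dilation by $s$ multiplies perimeters by $s^{N-1}$ and the nonlocal term by $s^{N+2}$. We may therefore normalise any one width to $1$ without changing $\zeta$, $\mu$ or ratios of lengths.

\subsection{Stacks of monolayers}\label{sec:stacks}

A \emph{stack} $(\bar u,\bar v)$ of $n\geq1$ monolayers of width $\delta$ has interfaces at the heights
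\[
z_0=0,\qquad z_j=(2j-1)\delta\quad(1\leq j\leq n),\qquad z_{n+1}=2n\delta .
\]
The layers between them are filled alternately with U and V, starting with either. The monolayer and the bilayer are the cases $n=1$ and $n=2$. We call $z_1,\dots,z_n$ the \emph{inner} interfaces, and $z_0,z_{n+1}$ the \emph{outer} ones.

Let $d_j$ be the surface tension at $z_j$, and let $s_j=\bar w(z_j^-)-\bar w(z_j^+)$, where $\bar w=\bar u-\bar v$. Put $\beta_j=2\delta$ at inner interfaces and $\beta_j=0$ at outer ones. Note that $|s_j|=2$ at inner interfaces and $|s_j|=1$ at outer ones.

Let $\bar\phi(z)$ solve $-\bar\phi''=\bar w$, with $\bar\phi'=0$ outside the stack and $\bar\phi(z_1)=0$. Then $\bar\phi$ vanishes at all inner interfaces. At an outer interface it equals $\delta^2/2$ if the adjoining layer is U, and $-\delta^2/2$ if it is V. Moreover $s_j\bar\phi'(z_j)=-\beta_j$ for all $j$. The mass and the energy of the stack are
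\begin{equation}\label{eq:stackenergy}
M=n\delta A,\qquad \F(\bar u,\bar v)=A\Bigl(\sum_jd_j+\frac23n\delta^3\Bigr).
\end{equation}
Thus the monolayer and the bilayer of optimal width have $\F/M=2\delta_m^2$ and $\F/M=2\delta_b^2$. The constant in~\eqref{eq:bound} equals $2\delta_*^2$, where
\[
\delta_*:=(3d_{uv}/4)^{1/3}.
\]

\subsection{Fourier transformation and the second variation}\label{sec:second}

For $\xi\in\Lambda:=(2\pi/L)\Z^{N-1}$ let $\hat p(\xi)=A^{-1/2}\int_Tp\,\exp(-i\xi\cdot x')\,dx'$. For $\kappa>0$ define a Hermitian form on $\mathbb C^{n+2}$ by
\begin{equation}\label{eq:Q}
Q_\kappa(y)=\sum_j\Bigl(\frac{d_j\kappa^2}2-\beta_j\Bigr)|y_j|^2+\frac1{2\kappa}\sum_{i,j}s_is_j\exp(-\kappa|z_i-z_j|)\,y_i\overline{y_j}.
\end{equation}
Let $N=2$ and $n\in\{1,2\}$, and move the interfaces to $z_j+\e p_j(x')$, where each $p_j$ has mean zero. By~\cite[Section~3]{vGP09}, the first derivative of $\F$ at $\e=0$ vanishes and the second equals $2\sum_{\xi\neq0}Q_{|\xi|}(\hat p(\xi))$. (The labels and signs of the displacements are different there.)

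Normalise the optimal width to $1$. Then the tensions $(d_j)$ are $\frac43(1-\zeta,\zeta,\zeta,1-\zeta)$ for the bilayer, and $\frac43(\frac{1-\mu}2,\mu,\frac{1-\mu}2)$ for the monolayer with $c_u=c_v$. We define $g_1(2\pi/\kappa)$ as the least $\zeta\in[0,1]$, and $f_1(2\pi/\kappa)$ as the least $\mu\in[0,1]$, for which $Q_\kappa\geq0$. Closed formulas are given in~\cite[Sections~4.2 and~4.3]{vGP09}. We need only the following facts, which are proved in Appendix~\ref{app:threshold}.

\begin{lemma}\label{lem:threshold}
For the bilayer, $Q_\kappa$ is positive definite if $g_1(2\pi/\kappa)<\zeta\leq1$, and takes negative values if $0\leq\zeta<g_1(2\pi/\kappa)$. The same holds for the monolayer with $f_1$ and $\mu$. Moreover $g^{(N)}(\ell)<1$ for all $\ell$, and $g^{(N)}(\ell)\to0$ as $\ell\to0$.
\end{lemma}

\section{Approximation by Lipschitz functions}\label{sec:lip}

Let $\Lip_1$ denote the set of functions with Lipschitz constant at most $1$. In this section we prove the following estimate, whose constant does not depend on the dimension.

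\begin{proposition}\label{prop:lip}
Let $u\in BV(\Omega;\{0,1\})$ and $\sigma=2u-1$. There is an $h\in\Lip_1(\Omega)$ with $|h|\leq1$ and
\[
\int_\Omega(\sigma-h)^2\ \leq\ \frac23\,P(u).
\]
\end{proposition}

\subsection{One dimension}

\begin{lemma}\label{lem:1d}
Let $J$ be a bounded open interval, let $\varrho$ be a smooth positive log-concave function on $J$, and let $\varphi:J\to[-1,1]$ be Lipschitz. Then
\[
\inf_{\eta\in\Lip_1(J)}\int_J(\varphi-\eta)^2\varrho\ \leq\ \frac13\int_J|\varphi'|\,\varrho .
\]
\end{lemma}

\begin{proof}
Write $\Gamma(\varphi)$ for the left-hand side. We first show that a function $\sigma:J\to\{-1,1\}$ with finitely many jumps $t_1,\dots,t_r$ satisfies
\begin{equation}\label{eq:jumps}
\Gamma(\sigma)\leq\frac23\sum_i\varrho(t_i).
\end{equation}
This is clear if $r=0$.

Let $r=1$. After a translation, a reflection and a change of sign, we may assume that $\sigma(t)=\sign t$ and $H:=\varrho'(0)/\varrho(0)\geq0$. We may also take $\varrho(0)=1$. Log-concavity then gives $\varrho(t)\leq e^{Ht}$. For $c\in[0,1]$ let $\eta(t)=\max\{-1,\min\{1,t+c\}\}$. Then
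\[
\Gamma(\sigma)\leq\int_0^{1-c}(1-c-t)^2e^{Ht}\,dt+\int_0^{1+c}(1+c-t)^2e^{-Ht}\,dt .
\]
If $H=0$, the choice $c=0$ gives $\frac23$. If $H>0$, the right-hand side equals
\[
\frac4{H^3}\bigl(e^{-Hc}\sinh H-H+H^2c\bigr).
\]
Choose $c\in[0,1]$ such that $e^{Hc}=\sinh H/H$. We obtain
\[
\Gamma(\sigma)\leq\frac4{H^2}\log\frac{\sinh H}H\leq\frac23 ,
\]
since $\sinh H/H\leq e^{H^2/6}$, as a termwise comparison of the power series shows.

For general $r$, let $\sigma_i=\pm\sign(t-t_i)$ have the same jump as $\sigma$ at $t_i$, and let $\eta_i$ be the approximation of $\sigma_i$ just constructed. Then $\sigma$ is the maximum, over the intervals on which $\sigma=1$, of the minimum of the one or two functions $\sigma_i$ belonging to the ends of that interval. Form the same maximum of minima from the $\eta_i$, and call it $\eta$. Then $\eta\in\Lip_1$ and $|\sigma-\eta|\leq\max_i|\sigma_i-\eta_i|$. Hence $(\sigma-\eta)^2\leq\sum_i(\sigma_i-\eta_i)^2$, and~\eqref{eq:jumps} follows.

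Finally, $\varphi=\frac12\int_{-1}^1\sign(\varphi-s)\,ds$, and almost every level set of $\varphi$ is finite. The functional $\Gamma$ is the squared distance to a convex set in $L^2(\varrho)$, so it is convex and continuous. Jensen's inequality, \eqref{eq:jumps} and the coarea formula give
\[
\Gamma(\varphi)\leq\frac12\int_{-1}^1\frac23\sum_{\varphi(t)=s}\varrho(t)\,ds=\frac13\int_J|\varphi'|\,\varrho .\qedhere
\]
\end{proof}

\subsection{Reduction to needles}

We use the following case of Klartag's needle decomposition~\cite[Theorems~1.4 and~1.5]{Kl}. A Riemannian manifold is called geodesically convex if any two points are joined by a minimising geodesic. We write $d(x,y)$ for the Riemannian distance.

\begin{theorem}[Klartag]\label{th:klartag}
Let $X$ be a bounded, geodesically convex, flat Riemannian manifold of dimension at least two. Let $k\in L^1(X)$ have integral zero, and let $h$ maximise $\int kh$ over $\Lip_1(X)$. Then there is a measurable set $W\subset X$, with $k=0$ a.e.\ outside $W$, on which $|h(x)-h(y)|=d(x,y)$ is an equivalence relation. There are a measure $\nu$ on the set of equivalence classes $I$, and measures $\mathfrak m_I$ concentrated on $I$, with the following properties.
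\begin{enumerate}
\item For measurable $E\subset X$ the map $I\mapsto\mathfrak m_I(E)$ is $\nu$-measurable, and $|E\cap W|=\int\mathfrak m_I(E)\,d\nu(I)$. The union of a $\nu$-measurable family of classes is measurable.
\item For $\nu$-a.e.\ $I$ there are an open interval $J$ and a unit-speed minimising geodesic $\gamma:J\to X$ with image $I$ such that $h(\gamma(t))=t$. The measure $\mathfrak m_I$ is the image under $\gamma$ of $\varrho(t)\,dt$, with $\varrho$ smooth, positive and log-concave.
\item For $\nu$-a.e.\ $I$ we have $\int k\,d\mathfrak m_I=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Let $X$ be a flat torus, a bounded open convex set, or the product of $T$ with a bounded open interval. Let $\varphi:X\to[-1,1]$ be smooth and Lipschitz. Let $h$ be the $L^2$-projection of $\varphi$ onto the closed convex set $\Lip_1(X)$, and put $k=\varphi-h$. Truncation shows that $|h|\leq1$. We claim that
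\begin{equation}\label{eq:smooth}
\int_Xk^2\leq\frac13\int_X|\nabla\varphi| .
\end{equation}

The projection satisfies $\int k(\tilde h-h)\leq0$ for all $\tilde h\in\Lip_1$. Taking $\tilde h=h\pm1$ gives $\int k=0$. Hence Theorem~\ref{th:klartag} applies to $k$ and $h$. Define
\[
m_I(t)=\int_{\{h>t\}}k\,d\mathfrak m_I .
\]

We first check that $m_I\geq0$ for a.e.\ $I$. Let $\pi$ be an optimal coupling of $k_+\,dx$ and $k_-\,dx$ for the cost $d$. By Kantorovich duality, $h(x)-h(y)=d(x,y)$ for $\pi$-a.e.\ $(x,y)$. For $\pi$-a.e.\ pair both points also lie in $W$, so they belong to the same class and $h(x)\geq h(y)$. If $B$ is a measurable family of classes with union $W_B$, it follows that
\[
\int_Bm_I(t)\,d\nu(I)=\pi\{x\in W_B,\ h(x)>t\}-\pi\{y\in W_B,\ h(y)>t\}\geq0 .
\]
Apply this to $B=\{I:m_I(t)<0\}$ for rational $t$, and use the continuity of $m_I$.

Now fix a typical class $I$, and regard $k$ and $\varphi$ as functions of $t\in J$. Then $m_I'=-k\varrho$, and $m_I$ vanishes at both ends of $J$. For $\eta\in\Lip_1(J)$ we therefore have
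\[
\int_Jk\,(\eta-t)\,\varrho=\int_Jm_I\,(\eta'-1)\leq0 .
\]
Since $\varphi-\eta=k-(\eta-t)$, this implies $\int_Jk^2\varrho\leq\int_J(\varphi-\eta)^2\varrho$. Lemma~\ref{lem:1d} then gives
\[
\int k^2\,d\mathfrak m_I\leq\frac13\int|\nabla\varphi|\,d\mathfrak m_I .
\]
Integrating with respect to $\nu$ proves~\eqref{eq:smooth}.

If $\Omega$ is bounded, take $X=\Omega$. Choose smooth Lipschitz functions $\varphi_i:X\to[-1,1]$ with $\varphi_i\to\sigma$ in $L^1$ and $\int|\nabla\varphi_i|\to2P(u)$. By the Arzel\`a--Ascoli theorem, a subsequence of their projections converges to a function $h$ with the required properties.

If $\Omega$ is $S_L$ or $\R^N$, apply the same argument on an increasing sequence of domains $X$ that exhausts $\Omega$. The perimeter relative to $X$ is at most $P(u)$, so the Arzel\`a--Ascoli theorem and Fatou's lemma complete the proof.
\end{proof}

\section{The energy per unit mass}\label{sec:mass}

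\subsection{The lower bound}

For $(u,v)\in\K$ of mass $M$ define the \emph{deficit}
\[
\D(u,v)=\frac43P(u)+\|w\|_{H^{-1}}^2-2M .
\]
It vanishes on VUV bilayers of width $1$. Let $\Phi(t)=t-\frac12t|t|$ for $|t|\leq1$; this is the potential across a monolayer of width $1$. Given $h\in\Lip_1$ with $|h|\leq1$, we put $\psi=\Phi(h)$, $\sigma=2u-1$ and $s=\sigma h$. With $s_-=\max\{-s,0\}$ we define
\begin{equation}\label{eq:R}
R=(1-u-v)\bigl(1-2\Phi(s)\bigr)+\bigl((1-|h|)^2-|\nabla\psi|^2\bigr)+2s_-(2+s_-).
\end{equation}
All three terms are nonnegative, since $\Phi\leq\frac12$ and $|\nabla\psi|=(1-|h|)|\nabla h|$.

\begin{proposition}\label{prop:deficit}
Let $(u,v)\in\K$, and let $h$ be given by Proposition~\ref{prop:lip}. Then $\D(u,v)\geq\int R\geq0$. Moreover, every compactly supported Lipschitz function $\eta$ satisfies
\begin{equation}\label{eq:residual}
\Bigl|\int_\Omega\bigl(w\eta-\nabla\psi\cdot\nabla\eta\bigr)\Bigr|\leq\D(u,v)^{1/2}\,\|\nabla\eta\|_{L^2}.
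\end{equation}
\end{proposition}

\begin{proof}
For $|s|\leq1$ one has the identity
\[
1-2\Phi(s)+(1-|s|)^2+2s_-(2+s_-)=2(1-s)^2 .
\]
Since $w=\sigma(u+v)$ and $\Phi(s)=\sigma\psi$, it turns~\eqref{eq:R} into
\[
R=2(\sigma-h)^2-(u+v)+2w\psi-|\nabla\psi|^2 .
\]
Also $|\nabla\psi|\leq|\sigma-h|\in L^2$, so $\psi+\eta$ is admissible in~\eqref{eq:dual}. Using $2\int(\sigma-h)^2\leq\frac43P(u)$ and $\int(u+v)=2M$, we find
\[
\D(u,v)\geq\int R+2\int\bigl(w\eta-\nabla\psi\cdot\nabla\eta\bigr)-\int|\nabla\eta|^2 .
\]
Taking $\eta=0$ gives the first assertion. Optimising over multiples of $\eta$ gives the second.
\end{proof}

\subsection{Equality and near equality}

Functions on a strip or a torus are identified with their periodic extensions to $\R^N$.

\begin{lemma}\label{lem:rigid}
Let $u:\R^N\to\{0,1\}$ and $0\leq v\leq1-u$ be measurable, and let $h\in\Lip_1(\R^N)$ satisfy $|h|\leq1$. Suppose that $R=0$ a.e.\ and $-\Delta\psi=u-v$. Then $(u,v)$ is a union of parallel, non-overlapping VUV bilayers of width $1$, and $u+v=\one_{\{|h|<1\}}$ a.e.
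\end{lemma}

\begin{proof}
Let $O=\{|h|<1\}$. By~\eqref{eq:R} we have $\sigma h\geq0$ a.e., and both $u+v=1$ and $|\nabla h|=1$ hold a.e.\ in $O$. Since $\Delta\psi$ is bounded, $\psi$ lies in $W^{2,2}_{\rm loc}\cap C^1$. Hence $h=\Phi^{-1}(\psi)$ is $C^1$ in $O$, and $|\nabla h|=1$ everywhere in $O$.

On the open set $\{0<|h|<1\}$ we have $u-v=\sign h$. There $\psi$ and $h$ are smooth, and
\[
\sign h=-\Delta\psi=\sign h-(1-|h|)\Delta h .
\]
Thus $\Delta h=0$, and so $|D^2h|^2=\frac12\Delta|\nabla h|^2=0$. The set $\{h=0\}$ is a $C^1$ hypersurface across which $\nabla h$ is continuous. Therefore on each component of $O$ we have $h(x)=\omega\cdot x-b$ with $|\omega|=1$. The component is open and relatively closed in the slab $\{|\omega\cdot x-b|<1\}$, so it equals that slab. Each slab is a monolayer of width $1$, and disjoint slabs are parallel.

On $\{|h|=1\}$ we have $\Delta\psi=0$ a.e., and hence $u=v=0$ a.e. On the other hand, $\sigma h\geq0$ forces $u=1$ a.e.\ on $\{h=1\}$, so this set is null. Consequently the face $h=1$ of each slab coincides with the face $h=1$ of another slab. The monolayers therefore pair up into VUV bilayers.
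\end{proof}

On $S_L$ a bilayer that is not horizontal has infinite mass. Thus, if $\D(u,v)=0$ on $S_L$, then Proposition~\ref{prop:deficit} and Lemma~\ref{lem:rigid} show that $(u,v)$ is a finite union of horizontal bilayers of width $1$. We also need a stable form of this statement.

\begin{lemma}\label{lem:compact}
Let $(u_i,v_i)\in\K$ be configurations on $S_L$ with mass $2A$ and $\D(u_i,v_i)\to0$. After vertical translations, a subsequence converges in $L^1$ to a VUV bilayer of width $1$.
\end{lemma}

\begin{proof}
Let $h_i$, $\psi_i$ and $R_i$ be as in Proposition~\ref{prop:deficit}, so that $\int R_i\to0$. If $h_i\leq-\frac12$ everywhere, then $R_i\geq\frac52$ on $\{u_i=1\}$, which is impossible for large $i$. Since $h_i+1\in L^2$, the function $h_i$ therefore takes the value $-\frac12$. We translate so that it does so on $T\times\{0\}$.

The perimeters $P(u_i)$ are bounded. Along a subsequence, $h_i\to h$ locally uniformly, $u_i\to u$ in $L^1_{\rm loc}$, and $v_i\to v$ weakly-$*$ in $L^\infty$. The limits satisfy $u\in\{0,1\}$ and $0\leq v\leq1-u$. By~\eqref{eq:residual}, $\psi=\Phi(h)$ solves $-\Delta\psi=u-v$. Taking $\eta=\theta(\psi_i-\psi)$ in~\eqref{eq:residual}, with a cut-off function $\theta$, shows that $\nabla\psi_i\to\nabla\psi$ in $L^2_{\rm loc}$. We can now pass to the limit in~\eqref{eq:R} and obtain $R=0$.

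By Lemma~\ref{lem:rigid}, $(u,v)$ is a union of bilayers. The union is not empty, because $h$ takes the value $-\frac12$. Its mass is at most $2A$, so it is a single horizontal bilayer. Finally, $\|v_i-v\|_{L^1}=4A-2\int v_iv\to0$, and the same argument applies to $u_i$.
\end{proof}

\subsection{Proof of the sharp bounds}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{th:bound} and Corollary~\ref{cor:melt}]
By scaling, the inequality $\D\geq0$ gives
\begin{equation}\label{eq:scaled}
\frac43\delta^3P(u)+\|w\|_{H^{-1}}^2\geq2\delta^2M\qquad\text{for every }\delta>0 .
\end{equation}
For $M>0$ the choice $\delta=M/P(u)$ gives~\eqref{eq:product}. On $S_L$ the equality cases of~\eqref{eq:scaled} are the unions of bilayers of width $\delta$, by the previous subsection and a direct computation. This identifies the equality cases of~\eqref{eq:product}.

Inequality~\eqref{eq:scaled} also holds with $P(v)$ in place of $P(u)$, and
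\[
\F(u,v)\geq d_{uv}\min\{P(u),P(v)\}+\|w\|_{H^{-1}}^2 .
\]
Taking $\delta=\delta_*$ proves~\eqref{eq:bound}, which is trivial if $d_{uv}=0$.

For the corollary, take $v=1-u$ and $\delta^3=3d/4$ in~\eqref{eq:scaled}. On a torus, equality and Lemma~\ref{lem:rigid} force the torus to be filled with parallel bilayers of width $\delta$. These form lamellae of thickness $2\delta=(6d)^{1/3}$. Conversely, such lamellae give equality.

It remains to construct configurations of large mass $M$. Fix $\delta>0$. On $S_L$, take a stack with $n=\lceil M/(\delta A)\rceil$ and width $M/(nA)$. By~\eqref{eq:stackenergy},
\begin{equation}\label{eq:upper}
\F/M\leq\frac{d_{uv}}\delta+\frac23\delta^2+o(1)\qquad\text{as }M\to\infty .
\end{equation}
On $\R^N$, take a stack with $n=\lceil M^{1/N}\rceil$ and width $\delta$. Restrict it to $x'\in(0,b)^{N-1}$, where $n\delta b^{N-1}=M$. The faces of the resulting box have area $O(M^{1-1/N})$. The nonlocal term is at most $\frac23\delta^2M$, by~\eqref{eq:flux} with $Y=\one_{(0,b)^{N-1}}(x')\nabla\bar\phi$. So~\eqref{eq:upper} holds again. The infimum of $d_{uv}/\delta+\frac23\delta^2$ over $\delta>0$ is $2\delta_*^2$, which completes the proof.
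\end{proof}

\section{Stability}\label{sec:stab}

\subsection{A preliminary estimate}

An interface that lies in a thin slab need not be a graph, and it need not have small slope. The next lemma shows that its area nevertheless controls a truncated Dirichlet energy with the right constant. For $K>0$ put
\[
[p]_K^2=\sum_{\xi\in\Lambda}\min\{|\xi|,K\}^2\,|\hat p(\xi)|^2 .
\]

\begin{lemma}\label{lem:area}
Let $\chi\in BV_{\rm loc}(S_L;\{0,1\})$ equal $1$ for $z<-\rho$ and $0$ for $z>\rho$. Put $p(x')=\int_\R(\chi-\one_{\{z<0\}})\,dz$. There is a constant $C=C(N,L,K)$ such that, for $\rho<1/C$,
\[
\int_{S_L}|\nabla\chi|\geq A+\frac12(1-C\rho^2)\,[p]_K^2 .
\]
\end{lemma}

\begin{proof}
Define $q$ on $T$ by $\hat q(0)=0$ and $\hat q(\xi)=\min\{1,K^2/|\xi|^2\}\hat p(\xi)$ for $\xi\neq0$. Then
\[
-\int_Tp\,\Delta q=[p]_K^2,\qquad \int_T|\nabla q|^2\leq[p]_K^2 .
\]
The function $\Delta q+K^2p$ is a trigonometric polynomial with frequencies $|\xi|<K$, and $|p|\leq\rho$. Hence $|\Delta q|\leq C\rho$. It follows that $q\in C^1$ and $|\nabla q|\leq C\rho$.

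The unit vector field $Y=(-\nabla q,\sqrt{1-|\nabla q|^2})$ is continuous and has bounded divergence $-\Delta q$. The Gauss--Green formula, applied to $\chi-\one_{\{z<0\}}$, gives
\[
\int|\nabla\chi|\geq-\int Y\cdot\nabla\chi=\int_T\sqrt{1-|\nabla q|^2}-\int_Tp\,\Delta q .
\]
We conclude by using $\sqrt{1-s}\geq1-\frac12s(1+s)$ for $0\leq s\leq1$.
\end{proof}

\subsection{Local minimality of stacks}

\begin{theorem}\label{th:stack}
Let $(\bar u,\bar v)$ be a stack in $S_L$, with any $n\geq1$ and $\delta>0$. Assume that
\begin{enumerate}
\item[(a)] at least two of $c_0,c_u,c_v$ are positive;
\item[(b)] $c_u>0$ if the stack has a V-0 interface, and $c_v>0$ if it has a U-0 interface;
\item[(c)] $Q_{|\xi|}$ is positive definite for every $\xi\in\Lambda\setminus\{0\}$.
\end{enumerate}
Then there are $\e_0,\lambda>0$ such that
\[
\F(u,v)\geq\F(\bar u,\bar v)+\lambda\dist(u,v)^2
\]
for all $(u,v)\in\K$ with mass $n\delta A$ and $\dist(u,v)<\e_0$.
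\end{theorem}

\begin{proof}
Write $\chi_u=u$, $\chi_v=v$ and $\chi_0=1-u-v$, and define $\bar\chi_k$ in the same way. The interfacial energy in a set $E$ is
\[
\Per(\chi;E)=\sum_kc_k\int_E|\nabla\chi_k| ,
\]
and we omit $E$ if $E=S_L$. Since $\sum_k\chi_k=1$, assumption (a) implies that $\Per(\chi;E)$ controls each $\int_E|\nabla\chi_k|$. It also implies that all $d_j$ are positive, so we can fix $K$ with $d_jK^2\geq2\beta_j+2$ for all $j$.

At the interface $z_j$ we call the lower phase $a$, the upper phase $b$, and the third phase $e$; these labels depend on $j$. Constants $C$ depend only on $N$, $L$, the stack and the coefficients. After a translation we may assume that
\[
\e:=\|u-\bar u\|_{L^1}+\|v-\bar v\|_{L^1}
\]
is as small as we wish.

\emph{Step 1: fixing the translation.} Consider $\int_{\{|z-z_1|<\delta/2\}}(\chi_a-\bar\chi_a)$, where $a$ is the phase below $z_1$. If $(u,v)$ is translated upwards by $y$, with $|y|\leq\delta/4$, this integral differs from $Ay$ by at most $\e$. It therefore vanishes for some $|y|\leq\e/A$. We perform this translation, which increases $\e$ by at most a constant factor. Since $\dist(u,v)\leq\e$, it suffices to bound the excess energy from below by $\e^2/C$. We may assume $\e>0$, and we put $\rho=\e^{1/(2N)}$.

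\emph{Step 2: removing inclusions.} For $0\leq r\leq\rho$ let
\[
\Omega_r=\{\min_j|z-z_j|>r\},\qquad m(r)=\sum_k\int_{\Omega_r}|\chi_k-\bar\chi_k|\leq2\e .
\]
The set $\Omega_r$ can be cut into cylinders over $T$ with heights between $\delta/2$ and $\delta$, on each of which $\bar\chi$ is constant. The relative isoperimetric inequality on these cylinders gives
\[
m(r)^{1-1/N}\leq C\,\Per(\chi;\Omega_r).
\]
The inequality $|m'(r)|\leq3N\rho\,m(r)^{1-1/N}$ holds for a set of $r\in(0,\rho)$ of positive measure. Otherwise $m>0$ and $(m^{1/N})'<-3\rho$ a.e.\ on $(0,\rho)$, so that $m(0)^{1/N}\geq3\rho^2=3\e^{1/N}$, a contradiction.

Fix such an $r$, generic in the sense that the two traces of $\chi$ on $\partial\Omega_r$ agree and $\sum_k\int_{\partial\Omega_r}|\chi_k-\bar\chi_k|=|m'(r)|$. Write $m=m(r)$. Let $\tilde\chi$ equal $\bar\chi$ on $\Omega_r$ and $\chi$ elsewhere. Then
\begin{equation}\label{eq:clean}
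\Per(\chi)-\Per(\tilde\chi)\geq\Per(\chi;\Omega_r)-C|m'(r)|\geq\frac{m^{1-1/N}}C\geq\frac m{C\rho^2}.
\end{equation}

\emph{Step 3: the interfaces.} On the closed slab $\Sigma_j=\{|z-z_j|\leq r\}$ define
\[
p_j(x')=\int_{z_j-r}^{z_j+r}(\tilde\chi_a-\bar\chi_a)\,dz,\qquad
t_j(x')=\int_{z_j-r}^{z_j+r}\tilde\chi_e\,dz,\qquad
\E_j=\Per(\tilde\chi;\Sigma_j)-d_jA .
\]
Then $|p_j|\leq\rho$ and $0\leq t_j\leq2\rho$. We abbreviate
\[
\|p\|^2=\sum_j\|p_j\|_{L^2}^2,\qquad \tau=\sum_j\int_Tt_j,\qquad \E=\sum_j\E_j,\qquad \Theta=\|p\|^2+\tau+\E ,
\]
and note that $\Per(\tilde\chi)-\Per(\bar\chi)=\E$.

On almost every vertical segment in $\Sigma_j$, each of $\tilde\chi_a$ and $\tilde\chi_b$ has an odd number of jumps. Where $t_j=0$ they have the same jumps, and where $t_j>0$ the function $\tilde\chi_e$ has at least two. Let $Z_j\subset T$ be the set over which $\tilde\chi_a$ or $\tilde\chi_b$ has more than one jump. Since $d_j=c_a+c_b$, slicing gives $\E_j\geq0$ and
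\begin{equation}\label{eq:Z}
|Z_j|\leq C\E_j,\qquad\qquad \int_Tt_j\leq C\rho\,\E_j\quad\text{if }c_e>0 .
\end{equation}
For the first inequality in the case $c_e=0$ we have used that $c_a,c_b>0$, by (a). Over $T\setminus Z_j$ the phase $a$ fills exactly the part of $\Sigma_j$ below $z_j+p_j$. Hence
\begin{equation}\label{eq:L1}
\int_{\Sigma_j}|\tilde\chi_a-\bar\chi_a|\leq C\|p\|+2\rho|Z_j| .
\end{equation}

Apply Lemma~\ref{lem:area} to $\tilde\chi_a$ and to $1-\tilde\chi_b$, each extended by $1$ below $\Sigma_j$ and by $0$ above it. Their height functions are $p_j$ and $p_j+t_j$. Since $\|t_j\|_{L^2}^2\leq2\rho\tau$, we have
\[
[p_j+t_j]_K^2\geq[p_j]_K^2-2K^2\|p\|\,\|t_j\|_{L^2}\geq[p_j]_K^2-C\rho^{1/2}(\|p\|^2+\tau).
\]
Therefore
\begin{equation}\label{eq:E}
\E\geq\sum_j\frac{d_j}2[p_j]_K^2-C\rho^{1/2}\Theta .
\end{equation}

\emph{Step 4: the potential of the stack.} Put $V_u=2\bar\phi-\delta^2$, $V_v=-2\bar\phi-\delta^2$ and $V_0=0$. Let $\psi$ be any admissible function in~\eqref{eq:dual}. Testing with $\bar\phi+\psi$, and using that the masses agree, we obtain
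\begin{equation}\label{eq:expand}
\|w\|_{H^{-1}}^2-\|\bar w\|_{H^{-1}}^2\geq\sum_k\int V_k(\chi_k-\bar\chi_k)+2\int(w-\bar w)\psi-\int|\nabla\psi|^2 .
\end{equation}
The region $\Omega_r$ contributes at least $-Cm$ to the sum. In $\Sigma_j$ the integrand of the sum is
\[
(V_a-V_b)(\tilde\chi_a-\bar\chi_a)+(V_e-V_b)\tilde\chi_e .
\]

By Section~\ref{sec:stacks}, $V_a-V_b=-2\beta_j(z-z_j)+O((z-z_j)^2)$. Over $T\setminus Z_j$ the vertical integral of the first term is thus $-\beta_jp_j^2+O(\rho p_j^2)$. Over $Z_j$ both this integral and $p_j^2$ are $O(\rho^2)$.

For the second term there are two cases. At an inner interface $V_e-V_b=\delta^2+O(\rho)\geq\delta^2/2$. At an outer interface $c_e>0$ by (b), so $\int t_j\leq C\rho\E_j$ by~\eqref{eq:Z}. In both cases the second term contributes at least $\frac{\delta^2}2\int t_j-C\rho\E_j$. Altogether,
\begin{equation}\label{eq:pot}
\sum_k\int V_k(\chi_k-\bar\chi_k)\geq\frac{\delta^2}2\tau-\sum_j\beta_j\|p_j\|_{L^2}^2-C\rho\Theta-Cm .
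\end{equation}

\emph{Step 5: the potential of the perturbation.} Let $\langle p_j\rangle$ be the mean of $p_j$, and put $q_j=\sum_{i\leq j}s_i\langle p_i\rangle$. Let $\psi_0(z)$ be the continuous function that vanishes above the stack, is constant below it, and has slope $-q_j$ on $(z_j,z_{j+1})$. We choose
\[
\psi=\psi_0(z)+A^{-1/2}\sum_{0<|\xi|\leq K}\sum_j\frac{s_j\hat p_j(\xi)}{2|\xi|}\exp\bigl(i\xi\cdot x'-|\xi||z-z_j|\bigr).
\]
The sum is finite, so $|\psi|+|\nabla\psi|\leq C\|p\|\leq C\rho$. The function $\exp(-\kappa|z|)/(2\kappa)$ is the Green's function of $\kappa^2-\partial_z^2$. Hence
\begin{align*}
\mathcal N&:=2\sum_js_j\int_Tp_j\,\psi(\cdot,z_j)-\int|\nabla\psi|^2\\
&\phantom:=A\sum_{j=0}^n(z_{j+1}-z_j)q_j^2+\sum_{0<|\xi|\leq K}\sum_{i,j}\frac{s_is_j}{2|\xi|}\exp(-|\xi||z_i-z_j|)\,\hat p_i(\xi)\overline{\hat p_j(\xi)} .
\end{align*}
In $\Sigma_j$ we have $|w-\bar w-s_j(\tilde\chi_a-\bar\chi_a)|\leq2\tilde\chi_e$. With~\eqref{eq:Z} and~\eqref{eq:L1} this gives
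\[
\Bigl|\int_{\Sigma_j}(w-\bar w)\psi-s_j\int_Tp_j\,\psi(\cdot,z_j)\Bigr|
\leq C\|p\|\Bigl(\tau+\rho\int_{\Sigma_j}|\tilde\chi_a-\bar\chi_a|\Bigr)\leq C\rho\Theta .
\]
The last two terms in~\eqref{eq:expand} therefore add up to at least $\mathcal N-C\rho\Theta-Cm$. Combining this with~\eqref{eq:clean} and~\eqref{eq:pot}, we find for small $\e$ that
\begin{equation}\label{eq:total}
\F(u,v)-\F(\bar u,\bar v)\geq2m+\E+\frac{\delta^2}2\tau-\sum_j\beta_j\|p_j\|_{L^2}^2+\mathcal N-C\rho\Theta .
\end{equation}

\emph{Step 6: coercivity.} Consider
\[
\mathcal Q=\sum_j\Bigl(\frac{d_j}2[p_j]_K^2-\beta_j\|p_j\|_{L^2}^2\Bigr)+\mathcal N
\]
one frequency at a time. Each $|\xi|>K$ contributes at least $|\hat p(\xi)|^2$, by the choice of $K$. Each of the finitely many $0<|\xi|\leq K$ contributes $Q_{|\xi|}(\hat p(\xi))\geq|\hat p(\xi)|^2/C$, by (c). At inner interfaces $4\langle p_j\rangle^2=(q_j-q_{j-1})^2$, so the frequency $\xi=0$ contributes
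\[
A\delta\sum_{j=1}^n\Bigl(q_{j-1}^2+q_j^2-\frac12(q_j-q_{j-1})^2\Bigr)=\frac{A\delta}2\sum_{j=1}^n(q_{j-1}+q_j)^2 .
\]

The linear forms $q_{j-1}+q_j$ for $1\leq j\leq n$, together with $\langle p_1\rangle$ and $q_{n+1}$, vanish simultaneously only if all $\langle p_j\rangle$ vanish. Indeed, $\langle p_1\rangle=0$ means $q_0=q_1$, and then $q_0=\dots=q_n=0$. Step~1 gives $|\langle p_1\rangle|\leq Cm$, and $\int(w-\bar w)=0$ gives $|q_{n+1}|\leq C(m+\tau)$. Since $m+\tau\leq C\rho$, we conclude that
\[
\mathcal Q\geq\|p\|^2/C-C\rho(m+\tau).
\]

In~\eqref{eq:total} write $\E=\theta\E+(1-\theta)\E$, and apply~\eqref{eq:E} to the second part. As $[p_j]_K\leq K\|p\|$, we get
\[
\F(u,v)-\F(\bar u,\bar v)\geq2m+\theta\E+\frac{\delta^2}2\tau+\mathcal Q-C\theta\|p\|^2-C\rho^{1/2}\Theta .
\]
Fix $\theta>0$ small, and then take $\e$ small. The right-hand side is then at least $(m+\Theta)/C$. Finally, \eqref{eq:L1} gives $\e\leq C(m+\tau+\|p\|+\sum_j|Z_j|)$. The quantities $m$, $\tau$ and $|Z_j|$ are bounded, so~\eqref{eq:Z} yields $\e^2\leq C(m+\Theta)$. This proves the theorem.
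\end{proof}

\subsection{Stability of the bilayer and the monolayer}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Consider the bilayer with $g^{(N)}(L/\delta_b)<\zeta<1$ and $c_u>0$. Then $c_0+c_v>0$, so (a) and (b) of Theorem~\ref{th:stack} hold, and Lemma~\ref{lem:threshold} gives (c). If $\zeta=1$, then $c_0=c_v=0$. After scaling to $\delta_b=1$ we have $\F=\D+2M$, and by Section~\ref{sec:mass} the bilayer is the only minimiser of its mass, up to translation. For the monolayer, $\mu>f^{(N)}(L/\delta_m)\geq0$ implies $c_u=c_v>0$, so Theorem~\ref{th:stack} applies again.

Below either threshold there are $\xi\in\Lambda\setminus\{0\}$ and a real vector $y$ with $Q_{|\xi|}(y)<0$. Move the interfaces to $z_j+\e y_j\cos(\xi\cdot x')$. This preserves the mass. The new configuration depends on $x'$ only through $\xi\cdot x'$, so its energy per unit area is that of a planar configuration of period $2\pi/|\xi|$. By Section~\ref{sec:second}, the energy decreases for small $\e\neq0$.

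Finally let $c_u=0$. Centre the bilayer at $z=0$ and write $\delta=\delta_b$. Compare it with
\[
u=\one_{\{|z|<\delta-\e\}}+\one_{\{2\delta-\e<|z|<2\delta\}},\qquad v=\one_{\{\delta-\e<|z|<2\delta-\e\}} .
\]
The mass, $P(v)$ and $P(u+v)$ are unchanged. The nonlocal term drops from $\frac43A\delta^3$ to $\frac43A((\delta-\e)^3+\e^3)$. So the bilayer is not a local minimiser.
\end{proof}

\subsection{Global minimality of the bilayer}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Scale so that $\delta_b=1$ and $L=\ell$. We write $\F_c$ to show the dependence on $c=(c_0,c_u,c_v)$, which is affine. The coefficients now satisfy $c_0+c_u+2c_v=\frac43$ and $c_0+c_v=\frac43(1-\zeta)$. For all such $c$ the bilayer has mass $2A$ and energy $4A$.

Fix $\zeta'$ with $\max\{\frac12,g^{(N)}(\ell)\}<\zeta'<1$. The vectors $c$ with $\zeta=\zeta'$ form the segment with endpoints
\[
\tfrac43(1-\zeta',\ \zeta',\ 0)\qquad\text{and}\qquad\tfrac43(0,\ 2\zeta'-1,\ 1-\zeta').
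\]
Theorem~\ref{th:stack} applies at both endpoints. Hence there is an $\e_0>0$ such that, for all $c'$ on the segment, $\F_{c'}>4A$ on configurations of mass $2A$ with $0<\dist<\e_0$. By Lemma~\ref{lem:compact} there is a $\D_0>0$ such that $\D\geq\D_0$ on configurations of mass $2A$ with $\dist\geq\e_0$.

Let $\zeta\geq\zeta'$ and $\theta=(1-\zeta)/(1-\zeta')$. Then $c=(1-\theta)(0,\frac43,0)+\theta c'$ for some $c'$ on the segment. At mass $2A$ this gives
\[
\F_c-4A=(1-\theta)\D+\theta(\F_{c'}-4A).
\]
If $0<\dist<\e_0$, then $\D>0$ and $\F_{c'}>4A$, so the right-hand side is positive. If $\dist\geq\e_0$, it is at least $(1-\theta)\D_0-4A\theta$, which is positive for small $\theta$. This proves the first assertion.

For the remaining assertions, note that $\delta_*<\delta_b$ if $\zeta<1$, and that always $\delta_*<\delta_m$. As $L\to\infty$, the mass $M$ of either structure is of order $L^{N-1}$. The box constructed in Section~\ref{sec:sharp} has diameter $O(M^{1/N})=o(L)$, so it fits into $S_L$, and~\eqref{eq:upper} still holds there. For a suitable $\delta$ and large $L$, its energy per unit mass is less than $2\delta_b^2$, respectively $2\delta_m^2$.
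\end{proof}

\section{Discussion and conclusions}\label{sec:disc}

\subsection{Comparison with~\cite{Reg}}

Reggiani bounds the nonlocal term from below by a radial convolution kernel, and compares that kernel with the perimeter through translation estimates. His kernels become more singular as the dimension grows, which is the source of the restriction $N\leq7$. Our test function $\Phi(h)$ depends nonlinearly on the configuration, and the geometry enters only through the log-concavity of the needles.

Corollary~\ref{cor:melt} is thus new for $N\geq8$, and in every dimension for general convex domains. Reggiani does not consider a third phase, although his method may well adapt to blends in low dimensions. He does treat Yukawa interactions, which we do not.

\subsection{Comparison with other methods}

Test functions that depend on the distance to a boundary go back to the work of Makai and P\'olya on torsional rigidity; see~\cite{Polya}. Here the distance is replaced by the best Lipschitz approximation of $2u-1$. Peletier and R\"oger~\cite{PR} used transport rays to prove sharp bounds for a planar bilayer model whose nonlocal term is itself a Monge--Kantorovich distance. For the $H^{-1}$-norm the relevant transport problem is an auxiliary one, supplied by the projection onto $\Lip_1$.

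Theorem~\ref{th:stack} is a three-phase counterpart, for flat layers, of the criterion in~\cite{AFM}. That criterion relies on regularity theory for almost minimal boundaries, which our proof avoids. This allows us to include cases in which the triangle inequality between the tensions is not strict. Step~2 is the classical truncation argument for clusters; see~\cite[Part~IV]{Maggi}. Calibrations were used in~\cite{FHLS} to prove $L^1$-local minimality of planar partitions without a nonlocal term. The passage from local to global minimality by compactness follows~\cite{AFM,MS}.

\subsection{Generalisations and open questions}

Klartag's theorem gives log-concave needles whenever the Ricci curvature is nonnegative. The proofs of~\eqref{eq:product} and~\eqref{eq:bound} therefore apply unchanged on closed connected manifolds with this property.

Three questions remain open. First, Theorem~\ref{th:local} does not decide the equality cases $\zeta=g^{(N)}$ and $\mu=f^{(N)}$, where terms of higher order matter. Second, $\zeta_*(\ell)$ is obtained by compactness. Theorem~\ref{th:global} shows that it must tend to $1$ as $\ell\to\infty$, but gives no rate. Third, we have used throughout that the two blocks have equal volume. For unequal blocks, where~\cite{DSX} predicts transitions from bilayers to micelles, the optimal energy per unit mass is unknown.

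\appendix

\section{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

The second sum in~\eqref{eq:Q}, with its prefactor, is positive definite. For real $y$ it equals
\[
\max_{\psi\in H^1(\R)}\Bigl\{2\sum_js_jy_j\psi(z_j)-\int_\R\bigl(\psi'^2+\kappa^2\psi^2\bigr)\Bigr\}.
\]
Let $\delta=1$, and let $\zeta=1$ or $\mu=1$. Then $d_j=\frac43$ at inner interfaces and $d_j=0$ at outer ones. Insert
\[
\psi(z)=\sum_{j=1}^n\frac{s_jy_j}{2\kappa\cosh\kappa}\sinh\bigl(\kappa(1-|z-z_j|)_+\bigr),
\]
whose summands are supported on non-overlapping intervals. This gives
\[
Q_\kappa(y)\geq\frac2\kappa\Bigl(\tanh\kappa-\kappa+\frac{\kappa^3}3\Bigr)\sum_{j=1}^ny_j^2 .
\]
The bracket is positive, because it vanishes at $\kappa=0$ and has derivative $\kappa^2-\tanh^2\kappa>0$. If $y_1=\dots=y_n=0$, then $Q_\kappa(y)$ reduces to the second sum in~\eqref{eq:Q}. Hence $Q_\kappa$ is positive definite.

It follows that $g_1$ and $f_1$ are well defined and less than $1$. The form $Q_\kappa$ depends affinely on $\zeta$ or $\mu$. Above the threshold it is therefore a convex combination of a semidefinite and a definite form, with positive weight on the latter. Below the threshold it takes negative values by definition.

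Finally, $Q_\kappa\geq0$ for the bilayer as soon as $\zeta\kappa^2\geq3$. Thus $g_1(\ell)\leq3\ell^2/(4\pi^2)$. Together with $g_1<1$, this proves the statements about $g^{(N)}$.\qed

\end{document}
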